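\documentclass[acmsmall,nonacm,10pt]{acmart}
\usepackage{amsmath}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\RLTL}{\mathit{RLTL}}
\newcommand{\RLTLn}{\mathit{RLTL}^{\nu}}
\newcommand{\ABW}{\mathit{ABW}}
\newcommand{\Der}{\mathit{Der}}
\newcommand{\One}{\mathit{One}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Next}{\mathbf{X}}
\newcommand{\Until}{\mathrel{\mathbf{U}}}
\newcommand{\Release}{\mathrel{\mathbf{R}}}
\newcommand{\eimpl}{\mathrel{{\diamond}\!{\rightarrow}}}
\newcommand{\uimpl}{\mathrel{{\scriptstyle\square}\!{\rightarrow}}}
\newcommand{\ite}[3]{(#1\,{?}\,#2\,{:}\,#3)}
\newcommand{\leaf}[2]{#1{\downarrow}#2}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
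\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{ex}{\begin{example}}{\hfill$\Box$\end{example}}

\begin{document}

\title{$\omega$-Regularity Modulo Theories: The Quadratic Price of Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symbolic derivatives translate temporal formulas into alternating B\"uchi automata modulo an effective Boolean algebra $\A$. For $\RLTL$, which combines LTL with extended regular expressions, Veanes, Ball, Ebner and Saarikivi proved the translation correct on a fragment that forbids negated $\omega$-closure.

We allow negation on all closed formulas, and we let $\omega$-closure iterate a temporal formula as well as a regular expression. Using the ranks of Kupferman and Vardi, a formula with $N$ derivative states becomes a \emph{weak} alternating automaton with $O(N^2)$ states, which is complemented by negating its transition terms.

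Our main result is that this bound is optimal. Over every nontrivial $\A$ there are formulas with $n+O(1)$ derivative states for which every weak alternating automaton has more than $n^2/16$ states. In particular, the quadratic translation of alternating B\"uchi automata into weak automata, known since 1997, is optimal already over two letters. The previous lower bound was $\Omega(n\log n)$. The quadratic lower bound also holds for the larger class of hesitant automata.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Complementing an alternating automaton on infinite words has two parts:
\begin{itemize}
\item the \emph{transitions} are dualized, by exchanging conjunction with disjunction;
\item the \emph{acceptance condition} is replaced by its negation.
\end{itemize}
The first part is free. The second takes a B\"uchi automaton out of its class, because the negation of ``infinitely often'' is not a B\"uchi condition.

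This difficulty limits the main theorem of Veanes, Ball, Ebner and Saarikivi \cite{VBES23}; see \cite{VBEZ25} for a later version of their work. They describe alphabets by an effective Boolean algebra $\A$ and study the logic $\RLTL_\A$, which adds suffix implications, weak closure and $\omega$-closure $R^\omega$ of extended regular expressions to LTL. Their theorem \cite[Theorem~6]{VBES23} concerns the positive fragment $\RLTL^+_\A$. It says that this fragment defines exactly the $\omega$-regular languages modulo $\A$, and that the symbolic derivatives of a formula form an alternating B\"uchi automaton ($\ABW_\A$) for it. The fragment excludes $\lnot R^\omega$, and they show by example that negated derivatives then produce a wrong automaton.

\subsection{Negated derivatives and weak automata}

Derivatives obey the law $\delta(\lnot\varphi)=\lnot\delta(\varphi)$. The corresponding operation on an automaton negates every transition term and exchanges accepting with rejecting states. A branch that visits both kinds of states infinitely often is then accepting both before and after the exchange. Such branches are absent exactly when no cycle mixes the two kinds, that is, when the automaton is \emph{weak} \cite{MSS86}. Weak automata are therefore the natural target for a derivative calculus with negation, and the question is how many states they need.

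Kupferman and Vardi \cite{KV01} translate an alternating B\"uchi automaton with $n$ states into a weak one with $O(n^2)$ states. They also obtain the lower bound $\Omega(n\log n)$ from Michel's bound for B\"uchi complementation \cite{Mic88}. Daviaud, Jurdzi\'nski and Lehtinen \cite{DJL19} record this as the best lower bound known even when the source is an alternating parity automaton, and we know of no later improvement. The route through complementation cannot give more, since nondeterministic automata of size $2^{O(n\log n)}$ suffice for the complement.

We use a different resource. A block of $k$ states in a weak automaton computes one least or greatest fixed point, and an approximation of it can change at most $k$ times. We show that each change can be brought about by making a single word recur in the input. An automaton with $m$ states thus commits to its answer after $m$ such words have been chosen. We then give a language with an $\ABW$ of size $n+O(1)$ in which the answer can be kept open for $n^2/16$ choices.

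\subsection{Contributions and Overview}

We work in a logic $\RLTLn_\A\supseteq\RLTL_\A$ in which $\omega$-closure may iterate a formula, and we write $\size{\varphi}$ for the number of derivative states of $\varphi$. We give:
\begin{itemize}
\item a derivative automaton for every formula, including those with negated $\omega$-closure (Section~\ref{sec:logic});
\item an equivalent weak $\ABW_\A$ with $O(\size{\varphi}^2)$ states, built without minterms (Section~\ref{sec:ranks});
\item a matching $\Omega(\size{\varphi}^2)$ lower bound over every nontrivial $\A$, for weak and for hesitant automata (Section~\ref{sec:lower}).
\end{itemize}
Theorem~\ref{thm:main} combines these into a strengthening of \cite[Theorem~6]{VBES23}. Corollary~\ref{cor:KV} closes the gap in the classical translation from alternating B\"uchi to weak automata.

The first two items adapt known techniques, and the lower bound is the new part. It uses the iteration of a formula. We do not prove a quadratic bound when only regular expressions are iterated, or when the target is an arbitrary $\ABW$. Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:future} these two questions. Two longer proofs are in the appendix.

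\section{Preliminaries}
\label{sec:prelims}

\subsection{Effective Boolean Algebras and Transition Terms}

An \emph{effective Boolean algebra} $\A$ consists of a domain $\D$ of letters and a set of predicates over $\D$, with computable Boolean operations and decidable satisfiability. The complement of a predicate $\alpha$ is written $!\alpha$. We call $\A$ \emph{nontrivial} if $\alpha$ and $!\alpha$ are both satisfiable for some $\alpha$. For $w\in\D^\omega$, the letter at position $i\geq0$ is $w_i$ and the suffix starting there is $w_{(i..)}$.

The set $\mathbb{B}^+(Q)$ consists of the positive Boolean combinations over $Q$, including the constants $\top$ and $\bot$. A \emph{transition term} is either a leaf or an expression $\ite{\alpha}{f}{g}$, where the \emph{condition} $\alpha$ is a predicate and $f,g$ are transition terms. A letter $a$ selects a leaf $\leaf{f}{a}$ by evaluating the conditions. Operations on leaves are lifted to transition terms so that they commute with $\downarrow$.

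\subsection{Regexes and Their Derivatives}

We need the following facts about extended regular expressions (regexes) modulo $\A$ \cite{SVB21}, \cite[Section~7.1]{VBES23}. Every regex $R$ has a finite set $\Der(R)$ of derivatives, which contains $R$. Every $r\in\Der(R)$ has a transition term $\partial r$ with leaves in $\Der(R)$ such that
\[
\Lang(\leaf{\partial r}{a})=\{u\mid au\in\Lang(r)\}.
\]
One can decide whether $r$ is \emph{nullable} ($\epsilon\in\Lang(r)$) and whether it is \emph{dead} ($\Lang(r)=\emptyset$). One can also compute a predicate $\One(r)$ that denotes $\Lang(r)\cap\D$.

\section{Alternating Automata Modulo $\A$}
\label{sec:automata}

\subsection{Stratified, Weak and Hesitant Automata}

An \emph{alternating automaton modulo $\A$} has a finite set $Q$ of states, an initial combination in $\mathbb{B}^+(Q)$, and a set $F\subseteq Q$. Each state $q$ has a transition term $\varrho(q)$ with leaves in $\mathbb{B}^+(Q)$. A run on $w$ is a $Q$-labelled tree in which the children of a node $q$ at depth $i$ satisfy $\leaf{\varrho(q)}{w_i}$. A run is accepting if all its infinite branches are.

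Our automata are \emph{stratified}. The states are partitioned into linearly ordered \emph{blocks}, and a transition mentions only states of the same or lower blocks. An infinite branch eventually stays in one block. In a \emph{B\"uchi} block the branch is accepting if it visits $F$ infinitely often. In a \emph{co-B\"uchi} block it is accepting if it visits $F$ finitely often. An $\ABW_\A$ is an automaton with only B\"uchi blocks. The \emph{dual} automaton exchanges $\land$ with $\lor$, $\top$ with $\bot$, and B\"uchi with co-B\"uchi.

A block is \emph{weak} if it is contained in $F$ or disjoint from $F$. The branches that stay in it are then all accepting or all rejecting, and we call the block \emph{accepting} or \emph{rejecting} accordingly. An automaton is \emph{weak} if all its blocks are. It is then an $\ABW_\A$, with the union of the accepting blocks as $F$.

A B\"uchi block $C$ is \emph{existential} if every leaf of $\varrho(q)$, for $q\in C$, has a disjunctive normal form with at most one state of $C$ in each conjunction. The dual of such a block is \emph{universal}. Extending the usage of \cite{KVW00} to admit all weak blocks, we call an automaton \emph{hesitant} if each block is weak, existential or universal.

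\subsection{Types and Fixed Points}

The \emph{type} $T(w)\subseteq Q$ of a word is the set of states from which it has an accepting run. For $X\subseteq Q$ put
\[
f_a(X)\eqdef\{q\mid X\text{ satisfies }\leaf{\varrho(q)}{a}\},
\qquad f_{a_1\cdots a_k}\eqdef f_{a_1}\circ\cdots\circ f_{a_k}.
\]
These maps are monotone.

Fix a word $w$ and a block $C$, and let $C^{<}$ be the union of the lower blocks. For $X\subseteq C\times\Nat$, let $\Pre(X)$ be the set of $(q,i)\in C\times\Nat$ such that $\leaf{\varrho(q)}{w_i}$ is satisfied by
\[
\{p\mid(p,i+1)\in X\}\cup\bigl(T(w_{(i+1..)})\cap C^{<}\bigr).
\]
Let $\Win=\{(q,i)\in C\times\Nat\mid q\in T(w_{(i..)})\}$ and $\hat F=(F\cap C)\times\Nat$. We use the following standard facts about acceptance games \cite{MS87,AN01}. The symbols $\mu$ and $\nu$ denote least and greatest fixed points.

\begin{lma}[Acceptance]
\label{lma:basic}
\begin{enumerate}
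\item $T(uw)=f_u(T(w))$.
\item The type of $w$ in the dual automaton is $Q\setminus T(w)$.
\item If $C$ is rejecting then $\Win=\mu X.\Pre(X)$. If $C$ is accepting then $\Win=\nu X.\Pre(X)$.
\item If $C$ is a B\"uchi block then $\Win$ is the largest $Y$ such that $Y\subseteq\Pre(Y)$ and $Y=\mu X.\,Y\cap(\hat F\cup\Pre(X))$.
\end{enumerate}
\end{lma}

The set in (4) is the largest one in which a run can remain while forcing a visit to $F$ from every point.

\section{RLTL with Negation and Iteration Modulo $\A$}
\label{sec:logic}

\subsection{Semantics}

The formulas of $\RLTLn_\A$ are the closed formulas of the grammar
\begin{align*}
\varphi\ ::={}&\ \alpha\mid\lnot\varphi\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\Next\varphi\mid\varphi\Until\varphi\mid\varphi\Release\varphi\\
&\mid R\eimpl\varphi\mid R\uimpl\varphi\mid\{R\}\mid\Next Z\mid\nu Z.\varphi .
\end{align*}
Every subformula of the form $\lnot\varphi$ or $\nu Z.\varphi$ must be closed. A variable occurs only in the form $\Next Z$.

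The LTL operators have their usual meaning. A word $w$ satisfies $R\eimpl\varphi$ if $w_{(i..)}\models\varphi$ for some $i$ with $w_0\cdots w_i\in\Lang(R)$. It satisfies $R\uimpl\varphi$ if this holds for all such $i$. It satisfies the weak closure $\{R\}$ if some prefix is in $\Lang(R)$, or if every prefix extends to a word of $\Lang(R)$. Finally, $\nu Z.\varphi$ defines the largest $Y\subseteq\D^\omega$ all of whose words satisfy $\varphi$ when $Z$ is interpreted as $Y$.

The $\omega$-closure is the special case
\[
R^\omega\ \eqdef\ \nu Z.\,(R\eimpl\Next Z),
\]
which defines $(\Lang(R)\setminus\{\epsilon\})^\omega$. The full logic $\RLTL_\A$ of \cite{VBES23} is the fragment in which $\nu$ occurs only in this way.

\subsection{Derivatives}

Let $Q_\varphi$ contain one state for each occurrence of a subformula of $\varphi$ other than a negation. As an exception, an occurrence of $R\eimpl\chi$, $R\uimpl\chi$ or $\{R\}$ contributes one \emph{variant} for each $r\in\Der(R)$, obtained by replacing $R$ with $r$. Put $\size{\varphi}\eqdef|Q_\varphi|$.

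The automaton $\M[\varphi]$ has the states $q$ and $\lnot q$ for $q\in Q_\varphi$, and its initial state is $\varphi$. In a leaf, negation is pushed to the states by de Morgan's laws, and double negations cancel. The transition terms are the derivatives:
\begin{align*}
\delta(\alpha)&=\ite{\alpha}{\top}{\bot},&
\delta(\lnot\chi)&=\lnot\delta(\chi),\\
\delta(\chi\lor\psi)&=\delta(\chi)\lor\delta(\psi),&
\delta(\chi\land\psi)&=\delta(\chi)\land\delta(\psi),\\
\delta(\chi\Until\psi)&=\delta(\psi)\lor(\delta(\chi)\land(\chi\Until\psi)),&
\delta(\Next\chi)&=\chi,\\
\delta(\chi\Release\psi)&=\delta(\psi)\land(\delta(\chi)\lor(\chi\Release\psi)),&
\delta(\nu Z.\psi)&=\delta(\psi),\\
\delta(r\eimpl\chi)&=\ite{\One(r)}{\delta(\chi)}{\bot}\lor(\partial r\eimpl\chi),&
\delta(\Next Z)&=\nu Z.\psi,\\
\delta(r\uimpl\chi)&=\ite{\One(r)}{\delta(\chi)}{\top}\land(\partial r\uimpl\chi).
\end{align*}
Here $\nu Z.\psi$ in the rule for $\Next Z$ is the binder of $Z$. The term $\delta(\{r\})$ is $\top$ if $r$ is nullable, $\bot$ if $r$ is dead, and $\{\partial r\}$ otherwise. Apart from $\nu$ and the treatment of dead regexes, these are the rules of \cite{VBES23}.

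Each closed subformula other than a negation gives one B\"uchi block. The block of $\theta=\nu Z.\psi$ consists of $\theta$ and all subformulas of $\psi$ in which $Z$ is free, with their variants. We write $k_\theta$ for its size. Any other block consists of the subformula and its variants. Among the states in $Q_\varphi$, the set $F$ contains those whose main operator is $\nu$, $\Release$, $\uimpl$ or weak closure. The states $\lnot q$ form the dual blocks. Blocks of subformulas, and their duals, are placed below the blocks of the formulas containing them.

\begin{thm}[Derivatives]
\label{thm:deriv}
For all $\varphi\in\RLTLn_\A$, $\Lang(\M[\varphi])=\Lang(\varphi)$. If $\varphi\in\RLTL_\A$ then $\M[\varphi]$ is hesitant.
\end{thm}

The proof is in the appendix. Only the blocks of $\nu$-formulas and their duals can fail to be weak. The duals are co-B\"uchi blocks, so $\M[\varphi]$ is not yet an $\ABW_\A$.

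\section{From Derivatives to Weak Automata}
\label{sec:ranks}

We apply a fixed-point form of the rank construction of \cite{KV01} to one block at a time. Let $C$ be a B\"uchi block with $k$ states. Replace it by blocks $\{[q]_j\mid q\in C\}$ for $j=0,\ldots,2k$, in this order, accepting for even $j$ and rejecting for odd $j$. Let $\varrho(q)^{(j)}$ be $\varrho(q)$ with each $p\in C$ replaced by $[p]_j$, and define
\[
\varrho([q]_j)\eqdef
\begin{cases}
\varrho(q)^{(0)} & \text{if $j=0$},\\
\varrho([q]_{j-1}) & \text{if $j$ is odd and $q\in F$},\\
\varrho([q]_{j-1})\land\varrho(q)^{(j)} & \text{otherwise}.
\end{cases}
\]
In higher blocks and in the initial combination, replace $q$ by $[q]_{2k}$. All conjuncts above have the same tree of conditions, so they are combined leaf by leaf. No new predicate or satisfiability test is needed.

\begin{lma}[Ranks]
\label{lma:ranks}
The states $q$ and $[q]_{2k}$ accept the same words.
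\end{lma}
\begin{proof}
Fix $w$, put $W_{-1}=C\times\Nat$, and for $0\leq j\leq 2k+1$ define
\[
W_j=\begin{cases}
\nu X.\,W_{j-1}\cap\Pre(X)&\text{if $j$ is even},\\
\mu X.\,W_{j-1}\cap(\hat F\cup\Pre(X))&\text{if $j$ is odd}.
\end{cases}
\]
By Lemma~\ref{lma:basic}(1,3) and induction on $j\leq2k$, the state $[q]_j$ accepts $w_{(i..)}$ exactly when $(q,i)\in W_j$. The sets $W_j$ decrease. By Lemma~\ref{lma:basic}(4) and induction they all contain $\Win$, and $W_{2j}=W_{2j+1}$ implies $W_{2j}=\Win$.

Suppose that $D_j=W_{2j}\setminus W_{2j+1}$ is nonempty for all $j=0,\ldots,k$. A pair $(q,i)\in D_j$ lies in $\Pre(W_{2j})$ but not in $\Pre(W_{2j+1})$, so $D_j$ also meets $C\times\{i+1\}$. For large $i$, the $k+1$ disjoint sets $D_j$ therefore all meet the $k$-element set $C\times\{i\}$, which is impossible. Hence $W_{2j}=\Win$ for some $j\leq k$, and so $W_{2k}=\Win$.
\end{proof}

Let $\W[\varphi]$ be obtained from $\M[\varphi]$ by applying this construction to the block of each $\nu$-formula, and its dual to the dual block. The result again consists of pairs $q,\lnot q$ with $\varrho(\lnot q)=\lnot\varrho(q)$. A block with $k$ states has been replaced by $k+2k^2$ states. Theorem~\ref{thm:deriv} and Lemmas~\ref{lma:basic}(2) and~\ref{lma:ranks} give the following.

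\begin{thm}[Upper bound]
\label{thm:upper}
For all $\varphi\in\RLTLn_\A$, $\W[\varphi]$ is a weak $\ABW_\A$ for $\Lang(\varphi)$ with $2\size{\varphi}+4\sum_\theta k_\theta^2$ states, where $\theta$ ranges over the $\nu$-subformulas of $\varphi$.
\end{thm}

\begin{ex}
Let $\theta=(\alpha\alpha)^\omega$, the counterexample of \cite{VBES23}, and let $q=\alpha\eimpl\Next Z$. After states that accept nothing are discarded,
\[
\delta(\theta)=\ite{\alpha}{q}{\bot},\qquad\delta(q)=\ite{\alpha}{\theta}{\bot}.
\]
Only $\theta$ is accepting. If the two states are negated and their roles exchanged, then $\lnot q$ is accepting, and a word in which $\alpha$ always holds is wrongly accepted. In $\W[\lnot\theta]$, every $[\theta]_j$ accepts exactly the words in which $\alpha$ always holds, and its negation accepts exactly the others.
\end{ex}

\section{A Quadratic Lower Bound Modulo $\A$}
\label{sec:lower}

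Let $\alpha$ and $!\alpha$ be satisfiable. Fix a letter $\mathtt1$ satisfying $\alpha$ and a letter $\mathtt0$ satisfying $!\alpha$. Throughout this section, $r\geq1$ is an integer and $n=4r$.

\subsection{The Formulas}

Define the regex $R_n=(\top^n)^*\alpha\alpha$ and the formulas
\[
\theta_n\eqdef\nu Z.\ R_n\eimpl\Next\bigl((!\alpha\lor\Next Z)\Until(\alpha\land\Next\alpha)\bigr),
\qquad
\varphi_n\eqdef\top\Until\theta_n .
\]
Thus $\theta_n$ holds at position $t$ if there is an occurrence of $\mathtt{11}$ at some position $t'\geq t$, with $t'\equiv t\pmod n$, for which two things hold. Another occurrence of $\mathtt{11}$ follows it, and $\theta_n$ holds immediately after every $\mathtt1$ between the two.

The derivatives of $R_n$ are $\top^jR_n$ for $0\leq j<n$, together with $\top^{n-1}R_n\lor\alpha$ and $\top^{n-2}R_n\lor\epsilon$. Hence $\size{\varphi_n}=n+O(1)$.

Let $V=\{0,\ldots,n-1\}$. A \emph{rule} is a pair $(i,S)$ with \emph{head} $i\in V$ and \emph{body} $S\subseteq V$, where $|S|=2r$. A set of rules \emph{supports} $Y\subseteq V$ if for every $i\in Y$ it contains a rule $(i,S)$ with $S\subseteq Y$. It is \emph{live} if it supports some nonempty set. We encode the rules, and one extra symbol $\star$, by the words
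\[
\code{i,S}\eqdef\mathtt0^i\,\mathtt{11}\,\mathtt0^{2n-i-2}\prod_{j\in S}\mathtt0^{n+j-1}\,\mathtt1\,\mathtt0^{n-j},
\qquad
\code{\star}\eqdef\mathtt0^{2n},
\]
where the product is in increasing order of $j$.

\begin{lma}[Encoding]
\label{lma:code}
Let $w$ be an infinite concatenation of codes.
\begin{enumerate}
\item If the set of rules occurring infinitely often in $w$ is live, then $w\models\varphi_n$.
\item If $w\models\varphi_n$, then the set of rules occurring in $w$ is live.
\end{enumerate}
\end{lma}
\begin{proof}
Call $t\bmod n$ the \emph{column} of position $t$. Every displayed factor of a code has length $2n$ and ends in $\mathtt0$. So $\mathtt{11}$ occurs exactly once in each code of a rule $(i,S)$, starting in column $i$, and nowhere else in $w$. The positions immediately after the other $\mathtt1$'s of that code have exactly the columns in $S$.

(1) Let $Y\neq\emptyset$ be supported by the recurring rules. Interpret $Z$ as the set of suffixes of $w$ that start in a column of $Y$. For a position in column $i\in Y$, choose a later occurrence of a rule $(i,S)$ with $S\subseteq Y$. This occurrence and the next occurrence of a rule witness the body of $\theta_n$. Hence all these suffixes satisfy $\theta_n$.

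(2) Let $Y$ be the nonempty set of columns of positions at which $\theta_n$ holds. The witness for such a position in column $i$ is an occurrence of a rule $(i,S)$. The until formula extends at least to the next occurrence of a rule, so $S\subseteq Y$.
\end{proof}

\subsection{A Selection Game}

A position of the game is a pair $(P,O)$ of sets of \emph{picked} and \emph{offered} rules. Initially $P$ is empty and $O$ contains all rules. In each round \emph{Picker} picks an element of $O\cup\{\star\}$, which is added to $P$ if it is a rule. Then \emph{Supplier} may withdraw any rules from $O$. A withdrawn rule is never offered again, and $P$ never shrinks.

\begin{lma}[Supplier]
\label{lma:supplier}
Supplier has a strategy under which, after any play of at most $r^2$ rounds, $O$ is live and $P$ is not.
\end{lma}
\begin{proof}
Supplier maintains a set $Y$, initially $V$, and offers the rules whose head and body lie in $Y$. Call the rules in $P\cap O$ \emph{active}. Whenever the number of active rules reaches $r$, Supplier deletes from $Y$ one vertex that is not the head of an active rule. Among such vertices it chooses one that belongs to the most active bodies.

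Consider a deletion made when $|Y|=y\geq2r$, and let $z\leq r$ be the number of active heads. Each of the $r$ active bodies contains at least $2r-z$ of the $y-z$ candidates. So the deletion withdraws at least
\[
r\,\frac{2r-z}{y-z}\ \geq\ \frac{r^2}{y-r}
\]
active rules. In particular, there are never more than $r$ active rules.

For $|Y|$ to fall below $2r$, deletions must occur at $y=4r,\ldots,2r+1$, and after that the number of active rules must reach $r$ again. By the inequality of arithmetic and harmonic means, this takes at least
\[
r+r^2\sum_{s=r+1}^{3r}\frac1s\ \geq\ r+r^2\,\frac{(2r)^2}{r(4r+1)}\ >\ r^2
\]
distinct picks. Hence $|Y|\geq2r$ throughout the first $r^2$ rounds, and $O$ supports $Y$.

Suppose that $P$ supports a nonempty set $Y^*$. Suppose first that some vertex of $Y^*$ has been deleted, and let $j$ be the first such vertex. There is a rule $(j,S)\in P$ with $S\subseteq Y^*$, and it was picked before $j$ was deleted. Just before that deletion we had $Y^*\subseteq Y$, so the rule was active. This contradicts the choice of $j$.

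Therefore $Y^*\subseteq Y$, and every vertex of $Y^*$ is the head of an active rule. But $Y^*$ contains a body, so $|Y^*|\geq2r$, whereas at most $r$ rules are active.
\end{proof}

\subsection{Weak Blocks}

We now derive a strategy for Picker from an automaton. A \emph{frame} for $(P,O)$ is a family of words $b_\eta$, one for each $\eta\in O\cup\{\star\}$. The word $b_\eta$ must be a concatenation of codes of members of $P\cup\{\eta,\star\}$, with at least one occurrence of $\code{\eta}$. We also write $B$ for the set of words in a frame. The codes themselves form a frame for the initial position. When Supplier withdraws a rule, we drop its word.

A frame $B'$ \emph{refines} $B$ if $B'\subseteq B^+$. A frame $B$ \emph{settles} a set $S$ of states if $T(w)\cap S$ is the same for all $w\in B^\omega$. Refining a frame preserves this property.

\begin{lma}[Weak blocks]
\label{lma:weak}
Let $C$ be a weak block, and suppose that the current position has a frame $B$ that settles $C^{<}$. Against any Supplier, Picker can reach in at most $|C|$ rounds a position with a frame that refines $B$ and settles $C^{<}\cup C$.
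\end{lma}
\begin{proof}
An automaton and its dual are settled by the same frames, so assume that $C$ is rejecting. Let $L$ be the common value of $T(w)\cap C^{<}$ on $B^\omega$. For $b\in B^+$ and $X\subseteq C$, put
\[
g_b(X)\eqdef f_b(X\cup L)\cap C.
\]
By stratification and Lemma~\ref{lma:basic}(1), $f_b(X\cup L)\cap C^{<}=L$. Hence $g_{bb'}=g_b\circ g_{b'}$. The maps $g_b$ are monotone, and $T(bw)\cap C=g_b(T(w)\cap C)$ for $w\in B^\omega$.

Picker maintains a refinement $B'$ of $B$ and a set $X\subseteq C$ such that
\begin{equation}
\label{eq:inv}
X\subseteq g_b(X)\ \text{ for all }b\in B',
\qquad
X\subseteq T(w)\ \text{ for all }w\in(B')^\omega.
\end{equation}
Initially $B'=B$ and $X=\emptyset$. Withdrawals preserve \eqref{eq:inv}.

Suppose that $X'=g_{b_\gamma}(X)$ strictly contains $X$ for some word $b_\gamma$ of $B'$. Picker picks $\gamma$, replaces every word $b_\eta$ by $b_\gamma b_\eta$, and replaces $X$ by $X'$. The new words form a frame, because $\gamma$ has now been picked. The first part of \eqref{eq:inv} is preserved, since
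\[
g_{b_\gamma b_\eta}(X')\supseteq g_{b_\gamma}(g_{b_\eta}(X))\supseteq g_{b_\gamma}(X)=X'.
\]
Every infinite word over the new frame has the form $b_\gamma w$, with $w$ a word over the previous frame. So
\[
T(b_\gamma w)\cap C=g_{b_\gamma}(T(w)\cap C)\supseteq X',
\]
which is the second part.

The set $X$ can grow at most $|C|$ times. After that, $g_b(X)=X$ for all $b\in B'$. Let $w=b_1b_2\cdots$ with all $b_t\in B'$. To position $i$ assign the set $f_u(X\cup L)\cap C$, where $u$ is the part of the current factor $b_t$ that starts at $i$. This assigns $X$ to the start of every factor. At each position, $f_u(X\cup L)\cap C^{<}$ is the actual type of the suffix on $C^{<}$. The assignment is therefore a fixed point of $\Pre$.

Since $C$ is rejecting, $\Win$ is the least fixed point, and so $T(w)\cap C\subseteq X$. With \eqref{eq:inv} this gives $T(w)\cap C=X$.
\end{proof}

\subsection{Hesitant Blocks and the Lower Bound}

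Existential and universal blocks can be settled at three times the cost. The proof is in the appendix.

\begin{lma}[Hesitant blocks]
\label{lma:hesitant}
Lemma~\ref{lma:weak} holds for existential and universal blocks, with $3|C|$ in place of $|C|$.
\end{lma}

\begin{thm}[Lower bound]
\label{thm:lower}
Let $\A$ be nontrivial and let $n$ be a positive multiple of $4$. Every weak automaton for $\varphi_n$ or for $\lnot\varphi_n$ has more than $n^2/16$ states. Every hesitant automaton for either formula has more than $n^2/48$ states.
\end{thm}
\begin{proof}
Suppose that there is a weak automaton with at most $r^2$ states, or a hesitant one with at most $r^2/3$ states. Let Supplier follow Lemma~\ref{lma:supplier}. Let Picker settle the blocks from the lowest to the highest, using Lemmas~\ref{lma:weak} and~\ref{lma:hesitant}. After at most $r^2$ rounds, the play reaches a position $(P,O)$ with a frame that settles all states. The two words
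\[
w^-=b_\star^{\,\omega}
\qquad\text{and}\qquad
w^+=\Bigl(\prod_{\eta\in O}b_\eta\Bigr)^{\omega}
\]
then have the same type, so the automaton accepts both or neither.

Only rules of $P$ occur in $w^-$, and $P$ is not live. Every rule of $O$ occurs infinitely often in $w^+$, and $O$ is live. By Lemma~\ref{lma:code}, $w^-\not\models\varphi_n$ and $w^+\models\varphi_n$, a contradiction.
\end{proof}

\subsection{$\omega$-Regularity Modulo Theories, with Negation}

As in \cite{VBES23}, a language is \emph{$\omega_\A$-regular} if a nondeterministic B\"uchi automaton modulo $\A$ accepts it.

\begin{thm}[$\omega_\A$-Regularity of $\RLTLn_\A$]
\label{thm:main}
\begin{enumerate}
\item A language is $\omega_\A$-regular if and only if it is $\Lang(\varphi)$ for some $\varphi\in\RLTLn_\A$.
\item For every $\varphi\in\RLTLn_\A$, and in particular for every $\varphi\in\RLTL_\A$, the weak automaton $\W[\varphi]$ accepts $\Lang(\varphi)$ and has at most $4\size{\varphi}^2+2\size{\varphi}$ states. Negating its initial state gives $\W[\lnot\varphi]$.
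\item If $\A$ is nontrivial, the number of states that a weak automaton needs for a formula with $\size{\varphi}\leq N$ is $\Theta(N^2)$ in the worst case. The same holds for hesitant automata.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) follows from Theorem~\ref{thm:upper}, since $\sum_\theta k_\theta\leq\size{\varphi}$. Part (3) follows from (2), Theorem~\ref{thm:lower} and $\size{\varphi_n}=n+O(1)$. For (1), every $\omega_\A$-regular language is definable already in $\RLTL^+_\A$ \cite[Theorem~6(1)]{VBES23}. Conversely, every $\ABW_\A$, and so $\W[\varphi]$, has an equivalent nondeterministic B\"uchi automaton modulo $\A$ \cite{MH84}, \cite[Theorem~1]{VBES23}.
\end{proof}

\begin{cor}[Optimality of the Kupferman--Vardi translation]
\label{cor:KV}
Over any alphabet with at least two letters, translating alternating B\"uchi or co-B\"uchi automata with $s$ states into weak alternating automata takes $\Theta(s^2)$ states in the worst case.
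\end{cor}
\begin{proof}
Take for $\A$ the algebra of sets of letters. The formula $\varphi_n$ contains no $\lnot$, so the unnegated states of $\M[\varphi_n]$ form an $\ABW$ for $\varphi_n$ with $n+O(1)$ states. Its dual is a co-B\"uchi automaton for $\lnot\varphi_n$. Theorem~\ref{thm:lower} gives the lower bound $(1/16-o(1))s^2$ in both cases. The upper bound is that of \cite{KV01}, or Lemma~\ref{lma:ranks}.
\end{proof}

The lower bound for hesitant automata also shows that $\omega$-closure, even when it may be negated, cannot replace iteration at linear cost.

\begin{cor}[Succinctness of iteration]
Every $\psi\in\RLTL_\A$ equivalent to $\varphi_n$ or to $\lnot\varphi_n$ has $\size{\psi}>n^2/96$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:deriv}, $\M[\psi]$ is hesitant, and it has $2\size{\psi}$ states.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph*{Derivatives and fixed points}
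Transition terms, $\RLTL$ and its derivative rules come from \cite{VBES23}, which builds on the regex derivatives of \cite{SVB21}. The operator $\nu$ is that of the linear-time $\mu$-calculus \cite{Var88}, restricted here to closed fixed points. S\'anchez and Samborski-Forlese \cite{SS12} use dualization and stratified automata to translate a different regular temporal logic with negation. Section~\ref{sec:logic} takes the same approach.

\paragraph*{Translations into weak automata}
The ranks in Section~\ref{sec:ranks}, and the width argument that bounds them, are due to Kupferman and Vardi \cite{KV01} and are closely related to the progress measures of Klarlund \cite{Kla91}. For alternating parity automata, quasi-polynomial translations are given by Boker and Lehtinen \cite{BL18} and by Daviaud, Jurdzi\'nski and Lehtinen \cite{DJL19}. Corollary~\ref{cor:KV} raises the lower bound for that problem to $\Omega(n^2)$, which is still far from the upper bound.

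\paragraph*{Lower-bound techniques}
The view of a weak automaton as computing types backwards, one block at a time, is developed by Preugschat and Wilke \cite{PW17}. The closest adversary argument that we know is that of Parys \cite{Par13}. He proves that evaluating a fixed-point expression with one $\mu$ and one $\nu$ needs $\Omega(n^2/\log n)$ queries to a black-box monotone function. That result counts queries and does not bound the size of an automaton with unrestricted transitions. Lemma~\ref{lma:weak} supplies such a link for our game. The proof of Lemma~\ref{lma:hesitant} uses the usual decomposition of idempotent relations and the path-based search for strongly connected components \cite{Gab00}.

\section{Future Work}
\label{sec:future}

\paragraph*{Plain $\omega$-closure}
The formula $\theta_n$ mixes existential and universal branching inside one iteration, while $R^\omega$ is purely existential. We do not know whether the quadratic term in Theorem~\ref{thm:upper} is necessary for $R^\omega$, or for nondeterministic B\"uchi automata in general. A different argument would be needed: by Lemma~\ref{lma:hesitant}, Picker settles such an automaton in a linear number of rounds.

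\paragraph*{Arbitrary B\"uchi targets}
Theorem~\ref{thm:lower} does not exclude a subquadratic $\ABW$ for $\lnot\varphi_n$ whose blocks are neither weak nor existential. Such a block may reuse the same states in successive iterations of its outer fixed point, and our count of rounds does not cover that reuse. The cost of complementation within the class of all $\ABW$s remains open.

\section{Conclusion}
\label{sec:conclude}

The derivative translation of $\RLTL$ modulo $\A$ extends to negated $\omega$-closure and to the iteration of formulas. It produces weak automata of quadratic size without computing minterms. For the extended logic, and for alternating B\"uchi automata, no translation into weak or hesitant automata has a smaller order of growth.

\appendix

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:deriv}]
The map $q\mapsto\lnot q$ is an isomorphism from $\M[\varphi]$ to its dual, apart from the initial state. So $\lnot q$ accepts the complement of the language of $q$.

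We prove by induction on subformulas $\chi$ that $\chi$ and its variants accept their intended languages. If $\chi$ has a free variable $Z$, bound by $\theta$, the claim is made relative to an arbitrary language $Y$. On the logical side, $Z$ is interpreted as $Y$. On the automaton side, a move from the block of $\theta$ to the state $\theta$ ends the branch, and succeeds exactly when the remaining suffix is in $Y$. With these moves removed, the rest of that block splits into weak blocks, one for each subformula and its variants. A branch that avoids $\theta$ is accepting under this splitting exactly when it satisfies the original B\"uchi condition.

By the induction hypothesis and Lemma~\ref{lma:basic}(1), a term $\delta(\chi')$ for a proper subformula $\chi'$ evaluates at position $i$ to the truth value of $\chi'$ at $i$. This proves the claim for the Boolean operators. The cases of predicates, $\Next\chi'$ and $\Next Z$ are immediate. For the other temporal operators we use Lemma~\ref{lma:basic}(3).
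\begin{itemize}
\item The blocks of $\Until$ and $\eimpl$ are rejecting, and their equations are the one-step expansions of these operators. The semantics solves the equations. Every solution contains each position that has a finite witness, by induction on the length of the witness. So the semantics is the least solution.
\item The cases of $\Release$ and $\uimpl$ are dual.
\item The greatest solution for $\{r\}$ contains the positions from which the derivatives of $r$ reach a nullable regex or never reach a dead one. This is the semantics of weak closure.
\end{itemize}

Now let $\theta=\nu Z.\psi$, so that $\delta(\theta)=\delta(\psi)$. Let $Y$ be the language accepted from $\theta$. Cutting an accepting run at its subsequent visits to $\theta$ shows that every word in $Y$ satisfies $\psi$ relative to $Y$. Hence $Y\subseteq\Lang(\theta)$.

Conversely, put $Y=\Lang(\theta)$. Each word in $Y$ satisfies $\psi$ relative to $Y$, and so has an accepting run that is cut at visits to $\theta$ on suffixes in $Y$. Attach such runs recursively at the cuts. An infinite branch of the result either visits $\theta\in F$ infinitely often or has a tail inside one of the attached runs. It is accepting in both cases.

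Finally, for $\theta=R^\omega$ we have
\[
\delta(r\eimpl\Next Z)=\ite{\One(r)}{\theta}{\bot}\lor(\partial r\eimpl\Next Z),
\]
so the block of $\theta$ is existential and its dual is universal. For $\varphi\in\RLTL_\A$, all other blocks are weak.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:hesitant}]
By duality assume that $C$ is existential, and put $k=|C|$.

\paragraph*{Matrices}
For $b\in B^+$, the types on $C^{<}$ at all positions of $b$ do not depend on which word of $B^\omega$ follows $b$. On such words, $C$ therefore acts as a nondeterministic B\"uchi automaton with one added accepting sink $s$. A move from $q$ chooses a conjunction of the selected leaf whose lower states all accept the remaining suffix. It goes to the state of $C$ in that conjunction, or to $s$ if there is none.

Define a matrix $M_b$ over $C\cup\{s\}$. The entry $M_b(q,p)$ is $0$ if no path on $b$ leads from $q$ to $p$. It is $2$ if some such path enters an accepting state, and $1$ otherwise. Then $M_{bb'}=M_bM_{b'}$, where addition is maximum, $0$ is absorbing for multiplication, and the product of two nonzero entries is their maximum. A state $q_0$ accepts $b_1b_2\cdots$ exactly when there is a sequence $q_0,q_1,\ldots$ for which the entries $M_{b_t}(q_{t-1},q_t)$ are all nonzero and infinitely many equal $2$. Fix $\ell\geq1$ such that the $\ell$th power of every such matrix is idempotent.

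Let $e$ be idempotent. Call $p$ \emph{$e$-recurrent} if $e(p,p)\neq0$. The recurrent states fall into \emph{$e$-classes}, where $p$ and $p'$ are equivalent if $e(p,p')$ and $e(p',p)$ are both nonzero. We use two facts.

\begin{enumerate}
\item[(a)] If $e(q,q')\neq0$, then $e(q,q')=e(q,p)\,e(p,q')$ for some $e$-recurrent $p$. To see this, take a path that realizes this entry in $e=e^{k+3}$, and let $p$ be a repeated inner state.
\item[(b)] If $h=ehe$ is idempotent, then every $h$-class contains an entire $e$-class. Indeed, let $h(q,q)\neq0$. From $h=eh$ and (a) we get an $e$-recurrent $p$ with $e(q,p)\neq0$ and $h(p,q)\neq0$. From $h=he$ we get $h(q,p)\neq0$. Using $h=eh=he$ once more, the whole $e$-class of $p$ lies in the $h$-class of $q$.
\end{enumerate}

\paragraph*{Making recurrent states persist}
Picker maintains a word $z\in B^+$, consisting of picked codes and $\code{\star}$, for which $e=M_z$ is idempotent. Initially $z=b_\star^\ell$. For $\eta\in O\cup\{\star\}$, let
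\[
b'_\eta=(z\,b_\eta\,z)^\ell,\qquad h_\eta=M_{b'_\eta}.
\]
Then $h_\eta$ is idempotent and $h_\eta=eh_\eta e$.

If some $e$-recurrent state is not $h_\eta$-recurrent, Picker picks $\eta$, replaces $z$ by $b'_\eta$, and recomputes these words. By (b), the number of classes decreases. There are at most $k+1$ classes, and $\{s\}$ is always one of them, so this happens at most $k$ times. Afterwards, with $K$ the set of $e$-recurrent states,
\begin{equation}
\label{eq:wait}
h_\eta(p,p)\neq0\qquad\text{for all }p\in K\text{ and }\eta\in O\cup\{\star\}.
\end{equation}
From now on $e$ and the words $b'_\eta$ are fixed.

\paragraph*{Searching for accepting cycles}
The \emph{edges} of $\eta$ are the pairs $(p,p')\in K^2$ with $h_\eta(p,p')\neq0$. An edge of $\eta$ is \emph{marked} if this entry is $2$. Let $H$ consist of $\star$ and the elements picked from now on. A vertex of $K$ is \emph{won} if, using edges of $H$, it can reach a cycle with a marked edge. It is \emph{lost} if it cannot do so even with the edges of $H\cup O$. Otherwise it is \emph{undecided}. Since $H$ grows and $H\cup O$ shrinks, won and lost vertices keep their status. The sink is won.

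Picker keeps a stack of disjoint vertex sets. Each set is strongly connected by edges of $H$, so its vertices share a status, and each set has an edge of $H$ to the next one. If the top set is decided, Picker pops it. If the stack is empty, Picker pushes an undecided vertex, and stops if there is none.

If the top set $S$ is undecided, there is an infinite path from $S$ over $H\cup O$ with infinitely many marked edges. So $H\cup O$ has either a marked edge within $S$, or an edge from $S$ to a vertex outside $S$ that is not lost. Picker picks an element carrying such an edge, unless it is already in $H$. There are three cases, according to the statuses before this pick.
\begin{itemize}
\item The edge is marked and within $S$, or leads to a won vertex. Then $S$ becomes won and is popped.
\item Otherwise, the edge leads to a lower set on the stack. Then the sets from that one up to $S$ are merged.
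\item Otherwise, it leads to an undecided vertex outside the stack, which is pushed.
\end{itemize}
Popped vertices are decided, so there are at most $k$ pushes. Each pick leads to a push or to a decrease in the height of the stack. Thus after at most $2k$ further picks, every vertex is won or lost.

\paragraph*{The final frame}
Let $z'$ be the concatenation of the words $b'_\eta$ for $\eta\in H$. The words $z'b'_\eta$, for $\eta\in O\cup\{\star\}$, form a frame that refines $B$. An infinite word $w$ over this frame has the form $b'_{\eta_1}b'_{\eta_2}\cdots$, where every $\eta_t$ is in $H\cup O$ and every member of $H$ occurs infinitely often. We claim that $q\in C$ accepts $w$ exactly when $e(q,p)\neq0$ for some won vertex $p$.

A won vertex accepts $w$: by \eqref{eq:wait}, a path can wait at any vertex of $K$ until the word carrying its next edge of $H$ arrives. Since $h_{\eta_1}=eh_{\eta_1}$, every $q$ with $e(q,p)\neq0$ for a won $p$ accepts as well.

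Conversely, take an accepting sequence from $q$. Expand its $t$th step according to $h_{\eta_t}=eh_{\eta_t}e$, and use (a) to route the first $e$-step through a state $p_t\in K$. Then $e(q,p_1)\neq0$. The part from $p_t$ to $p_{t+1}$ is an edge of $\eta_t$, and infinitely many of these edges are marked. So $p_1$ is not lost, and hence it is won.

The criterion in the claim does not depend on $w$. The frame therefore settles $C$, and at most $3k$ rounds have been used.
\end{proof}

\end{document}
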